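\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[boxruled,lined,linesnumbered]{algorithm2e}

\newenvironment{proof}{\par\noindent{\bf Proof:}}{\mbox{}\hfill$\Box$\\}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Strongly connected components in linear time\\ after any fixed number of failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of preprocessing a directed graph $G$ on $n$ vertices so that the
strongly connected components (SCCs) of $G\setminus F$ can be reported for any set $F$ of at
most $k$ failed edges or vertices. We give a deterministic data structure with query time
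$2^k k^{2+o(1)}\, n$ and size $2^k k^{2+o(1)}\, n\log n$, which is built in polynomial time.
For every fixed $k$ the query time is $O(n)$, and so is optimal. This was known only for $k=1$.
The best earlier bounds were $O(2^k n\log^2 n)$ time with $O(2^kn^2)$ space, and
$O(k4^k n\log n)$ time and space.

The data structure stores a subgraph with $2^k k^{2+o(1)}\, n\log n$ edges that preserves the
SCCs under $k$ edge failures. We show that such a subgraph may need $\Omega(2^k n\log n/k)$ edges.
This determines the extremal size of these subgraphs up to a factor polynomial in $k$, where the
gap had been exponential. The main step is a sampling argument which shows that two searches,
each of which could cost a factor $2^k$, must share one budget of $k$ failures.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges. In the fault tolerant model
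we may preprocess $G$ in polynomial time. We are then given a set $F$ of at most $k$ edges or
vertices and must output the strongly connected components (SCCs) of $G\setminus F$. The output
alone takes $\Omega(n)$ time, and the basic question is whether this can be matched.

Georgiadis, Italiano and Parotsidis~\cite{GIP} matched it for $k=1$, using $O(n)$ space. For
general $k$, Baswana, Choudhary and Roditty~\cite{BCR} obtained $O(2^kn\log^2n)$ time with
$O(2^kn^2)$ space. We match it for every fixed $k$. Throughout, logarithms are binary, space is
measured in words of $\Theta(\log n)$ bits, and
$$\varphi(k)=2^k k^2\log(2k).$$
Our main result is the following.

\begin{theorem}\label{T-main}
For every $n$-vertex directed graph $G$ and every $k\ge1$ there is a data structure of size
$O(\varphi(k)\, n\log n)$ that, given a set $F$ of at most $k$ edges or vertices, reports the
SCCs of $G\setminus F$ in $O(\varphi(k)\log(2k)\, n)$ time. The query and the preprocessing are
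deterministic, and the preprocessing time is bounded by a polynomial in $n$ that does not
depend on $k$.
\end{theorem}

The strongest earlier results come from sparse subgraphs. A spanning subgraph $H$ of $G$ is a
\emph{$k$-preserver} if $H\setminus F$ and $G\setminus F$ have the same SCCs for every set $F$
of at most $k$ edges. Hoppenworth, Saranurak and Wang~\cite{HSW} proved that a $k$-preserver
with $O(k4^kn\log n)$ edges exists, and constructed one with $O(8^kn\log^{5/2}n)$ edges in
$\poly(2^kn)$ time. Running a static SCC algorithm on the preserver answers a query in time
proportional to its size. The bounds compare as follows.

\begin{center}
\begin{tabular}{llll}
\hline
 & Query time & Space & Preprocessing\\
\hline
\cite{GIP}, $k=1$ & $O(n)$ & $O(n)$ & $O(m+n)$\\
\cite{BCR} & $O(2^kn\log^2n)$ & $O(2^kn^2)$ & $O(2^kn^2m)$\\
\cite{HSW} & $O(k4^kn\log n)$ & $O(k4^kn\log n)$ & $n^{O(k)}$\\
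\cite{HSW} & $O(8^kn\log^{5/2}n)$ & $O(8^kn\log^{5/2}n)$ & $\poly(2^kn)$\\
Theorem~\ref{T-main} & $2^kk^{2+o(1)}n$ & $2^kk^{2+o(1)}n\log n$ & $\poly(n)$\\
\hline
\end{tabular}
\end{center}

Scanning a whole preserver cannot give linear time, because Lee and Fan~\cite{LF} recently showed
that a $2$-preserver may need $\Omega(n\log n)$ edges. For growing $k$, the known lower bound of
$\Omega(2^kn)$ edges~\cite{FTRS,CC} left open whether the base of the exponent is $2$, $4$, or
something in between. We show that it is $2$, and that the factors $2^k$ and $\log n$ are needed
simultaneously.

\begin{theorem}\label{T-preserver}
\begin{enumerate}[(a)]
\item Every $n$-vertex directed graph has a $k$-preserver with $O(\varphi(k)\,n\log n)$ edges,
and one can be computed deterministically in polynomial time.
\item For all $k\ge2$ and $n\ge4^k$ there is an $n$-vertex graph whose $k$-preservers all have
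$\Omega(2^kn\log n/k)$ edges. Moreover, any data structure that reports the SCCs after $k$ edge
failures needs $\Omega(2^kn\log n/k)$ bits in the worst case.
\end{enumerate}
\end{theorem}

Two limitations should be noted. First, the lower bound for data structures counts bits, while the
upper bound counts words. We do not know whether $O(n)$ words suffice for fixed $k\ge2$. By~\cite{LF},
such a structure could not store a preserver edge by edge. Second, our query time is smaller than
that of~\cite{BCR} when $k\log k=o(\log n)$. For the remaining $k\le\log n$ it can be larger, by a
factor $O((\log\log n)^2)$.

\subsection{An overview of our result}

We remove a balanced separator $X$ from the graph and recurse on the SCCs that remain, as
in~\cite{HSW}. This gives a hierarchy of strongly connected vertex sets whose sizes halve at every
level. We store each edge of a preserver at one node $D$ that contains both its endpoints, with
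$O(\varphi(k)|D|)$ edges at $D$. A node that contains no failed edge is still strongly connected,
so a query can ignore all edges stored in its subtree. The other nodes lie on $k$ root paths,
and their total size is $O(n\log 2k)$. This removes the factor $\log n$ from the query time.

The real work is to bound the number of edges at a node. Suppose that, after some failures, the
edge $e=(u,v)$ lies on a cycle and is the only route from $u$ to $v$. If the cycle passes through
$x\in X$, then $e$ is needed for reachability from $x$ or to $x$, and by~\cite{FTRS} each vertex has
at most $2^k$ such edges for a given $x$. However, a vertex may have to serve about $2^k$
different vertices $x$. The product of these two numbers is the $4^k$ of~\cite{HSW}.

We avoid the product in two steps. First, we assign $e$ to a node according to the SCCs of $u$
and of $v$ once $e$ is deleted too, and not according to the cycle through $e$. In the only
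difficult case, $u$ then lies in a strongly connected set that meets $X$, and $v$ reaches few
vertices of $X$. Second, we show that in this case the failures that select $x$ are essentially
disjoint from the failures that select $e$ given $x$. If $b$ failures are of the first kind, the
two searches cost about $2^b$ and $2^{k-b}$.

Finally, we do not know how to recognize the necessary edges exactly in polynomial time. We
therefore prove the count for a larger class of edges, described by certificates, and show that
enough certificates can be found by enumerating important cuts.

\subsection{Related work}

Chakraborty and Choudhary~\cite{CC} gave $k$-preservers with $\tilde O(k2^kn^{2-1/k})$ edges.
Besides their lower bound, Lee and Fan~\cite{LF} construct a $2$-preserver with $O(n\log n)$ edges
in subcubic time. We make no attempt to optimize our preprocessing time.

Other oracles answer different queries. Georgiadis, Kosinas and Tsokaktsis~\cite{GKT} test whether
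two vertices are strongly connected after two failures. Like {\L}\k{a}cki~\cite{Lacki} in the
decremental setting, they use a tree of strongly connected subgraphs. Anand, Saranurak and
Wang~\cite{ASW} test whether all of $G\setminus F$ is strongly connected, in $n^{o(1)}$ time and
$n^{1+o(1)}$ space for fixed $k$. Van den Brand and Saranurak~\cite{BS} answer reachability queries
in $\poly(k)$ time using randomization and quadratic space. Their oracle can drive a
divide-and-conquer SCC algorithm with $\tilde O(n)$ queries, so we do not claim that the factor $2^k$
is necessary in the query \emph{time}.

Several of our tools are borrowed. The hierarchy and the exchange step that builds it come
from~\cite{HSW}, which adapts work of Long, Pettie and Saranurak~\cite{LPS}. A small set of
reference terminals is used in~\cite{HSW,LF} much as we use the set $W_D$ below. Enlarging one of
two nested cuts to an important cut is the pushing argument of Chen et al.~\cite{DFVS}. Our lower
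bound combines the path construction of~\cite{LF} with the binary trees of~\cite{FTRS}.

\subsection{Organization of the paper}

Section~\ref{S-prelim} collects the tools and builds the hierarchy. Section~\ref{S-node} selects and
counts the edges at one node. Section~\ref{S-main} gives the preprocessing and the query algorithm,
and Section~\ref{S-lower} proves the lower bound.

\section{Preliminaries}\label{S-prelim}

Graphs are simple and $n\ge2$. We treat edge failures only. For vertex failures, replace each vertex
$v$ by an edge $(v_{in},v_{out})$ and each edge $(u,v)$ by $(u_{out},v_{in})$. The failure of $v$
becomes the failure of $(v_{in},v_{out})$, and two surviving vertices are strongly connected exactly
when their out-copies are. For a directed graph $H$ on $V$ we use the following notation.

\begin{itemize}
\item $H(A)$:~ The subgraph induced by the vertex set $A$.
\item $H^R$:~ The reverse of $H$.
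\item $\delta_H(A)$:~ The edges of $H$ with tail in $A$ and head outside $A$. We write $\delta(A)$
when the graph is $H$.
\item A set $A$ is \emph{rooted at} $Z\subseteq A$ if every vertex of $A$ is reachable from $Z$ in
$H(A)$.
\end{itemize}

Note that if $A$ is the set of vertices reachable from $Z$ in $H\setminus F$, then $A$ is rooted at
$Z$ and $\delta(A)\subseteq F$.

A \emph{$c$-FTRS} of $H$ with source $s$ is a subgraph $H'$ such that $s$ reaches the same vertices in
$H'\setminus F$ and in $H\setminus F$, for every set $F$ of at most $c$ edges.

\begin{theorem}[\cite{FTRS}]\label{T-ftrs}
For every $H$, $s$ and $c\ge0$, a $c$-FTRS with source $s$ and all in-degrees at most $2^c$ can be
computed in $2^c\poly(n)$ time.
\end{theorem}

For $c=0$ this is a search tree. Call an edge $e$ entering $v$ \emph{$(s,c)$-essential} if, for some
$F$ with $|F|\le c$, the vertex $s$ reaches $v$ in $H\setminus F$ but not in $H\setminus(F\cup\{e\})$.
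Such an edge lies in every $c$-FTRS with source $s$. Hence \emph{at most $2^c$ edges entering $v$ are
$(s,c)$-essential}. The next consequence is the anti-isolation lemma of~\cite{HSW}.

\begin{lemma}\label{L-anti}
Let $s,t_1,\dots,t_r$ be vertices and let $F_1,\dots,F_r$ be sets of at most $c$ edges. If $s$ reaches
$t_j$ in $H\setminus F_i$ exactly when $i=j$, then $r\le2^c$.
\end{lemma}
\begin{proof}
Add a new vertex $t$ and the $r$ edges $(t_i,t)$. All of them are $(s,c)$-essential.
\end{proof}

We also need the enumeration of important cuts in directed graphs, see~\cite[Chapter~8]{Book}. We
state it in terms of the source sides of the cuts.

\begin{theorem}[\cite{Book}]\label{T-imp}
Given $H$, vertex sets $Z,Y$ and $c\ge0$, call a set \emph{feasible} if it is rooted at $Z$, is
disjoint from $Y$, and has at most $c$ leaving edges. In $4^c\poly(n)$ time one can compute a family
$\Imp(H,Z,Y,c)$ of at most $4^c$ feasible sets such that every feasible set $A$ is contained in a
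member $A^*$ with $|\delta(A^*)|\le|\delta(A)|$.
\end{theorem}

\begin{definition}
An edge $e=(u,v)$ is \emph{critical} in $H$ if there is a set $F$ of at most $k$ other edges such that,
in $H\setminus(F\cup\{e\})$, the vertex $v$ reaches $u$ and $u$ does not reach $v$.
\end{definition}

\begin{lemma}\label{L-delete}
If $e$ is not critical in $H$, then $H\setminus\{e\}$ is a $k$-preserver of $H$.
\end{lemma}
\begin{proof}
Let $|F|\le k$ and $e\notin F$. Either $e$ lies on no cycle of $H\setminus F$, or its tail reaches its
head in $H\setminus F$ without it. In both cases deleting $e$ changes no SCC of $H\setminus F$.
\end{proof}

\subsection{A separator hierarchy}

A \emph{hierarchy} of $H$ is a rooted forest whose nodes are vertex sets. The roots are the SCCs of
$H$. Each node $D$ has a separator $X_D\subseteq D$, and its children are the SCCs of
$H(D\setminus X_D)$. We require two properties.

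\begin{enumerate}[(H1)]
\item Every child of $D$ has at most $|D|/2$ vertices.
\item If $|X_D|\ge2k+3$, then $D$ has a set $W_D\subseteq X_D$ of $2k+3$ vertices for which the following
holds, both in $H$ and in $H^R$. If $A\subseteq V$ is rooted at a single vertex of $D$, has at most $k+1$
leaving edges, and misses at least $k+2$ vertices of $W_D$, then $|A\cap X_D|\le k+1$.
\end{enumerate}

Every $H(D)$ is strongly connected, and a node of depth $d$ has at most $n/2^d$ vertices. The
separators are nonempty and partition $V$, so there are at most $n$ nodes. A hierarchy of $H$ is also a
hierarchy of $H^R$.

\begin{lemma}\label{L-hier}
A hierarchy of $H$ can be computed in $2^{O(k)}\poly(n)$ time.
\end{lemma}
\begin{proof}
At a node $D$, start with $X=D$, which satisfies (H1). While $|X|\ge2k+3$, choose any $W\subseteq X$ of
size $2k+3$. Compute $\Imp(H,\{v\},Y,k+1)$ and $\Imp(H^R,\{v\},Y,k+1)$ for all $v\in D$ and all
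$Y\subseteq W$ of size $k+2$. If no listed set contains $k+2$ vertices of $X$, then (H2) holds by
Theorem~\ref{T-imp}, and we stop.

Otherwise let $A$ be a listed set that does. Each of the two sides $A\cap D$ and $D\setminus A$ contains
at least $k+2$ vertices of $X$. Let $B$ be a smaller side. Let $Z\subseteq D$ consist of the tails of the
at most $k+1$ edges from $A\cap D$ to $D\setminus A$, in the graph ($H$ or $H^R$) for which $A$ was listed.
Replace $X$ by $X'=(X\setminus B)\cup Z$, so that $|X'|<|X|$. Every SCC of $H(D\setminus X')$ lies within
one side. If it lies in $B$, it has at most $|D|/2$ vertices. If not, it avoids $X$, and so lies in an SCC
of $H(D\setminus X)$. Thus (H1) is maintained, and there are at most $|D|$ replacements.
\end{proof}

\section{Selection of the edges at a given node}\label{S-node}

Fix a graph $H$ and a hierarchy of it. In this section we mark $O(\varphi(k)|D|)$ edges of $H(D)$ at every
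node $D$, in such a way that each critical edge of $H$ is marked at some node. For the node under
discussion we write $X=X_D$ and $W=W_D$. All paths and cuts are taken in the whole graph $H$ and may
leave $D$.

\begin{definition}\label{D-cert}
A \emph{certificate} for an edge $e=(u,v)$ is a pair $(S,R)$ of vertex sets such that
\begin{enumerate}[(i)]
\item $u\in S\subseteq R$, $v\in R\setminus S$, and $|\delta(S)\cup\delta(R)|\le k+1$;
\item the SCC of $u$ in $H(S)$ meets $X$;
\item $v$ reaches $u$ in $H(R)$, and $|R\cap X|\le k+1$.
\end{enumerate}
\end{definition}

We apply the following three rules to every $v\in D$, once in $H$ and once in $H^R$. A mark is placed only
if both endpoints of the edge lie in $D$.

\begin{description}
\item[Rule 1.] If $v\notin X$, let $D_v$ be the child of $D$ that contains $v$, and let $E_v$ be the set of
edges $(w,v)$ with $w\in D\setminus D_v$. Form $H_v$ by adding to $H$ a new vertex $v'$ and a copy $(w,v')$
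of each $(w,v)\in E_v$. Compute a $k$-FTRS of $H_v$ with source $v$, and mark the edges whose copies it
contains.

\item[Rule 2.] If $|X|\le2k+2$, put $T=V$. Otherwise let $T$ be one arbitrary member of one of the families
$\Imp(H^R,\{v\},Y,k+1)$, where $Y\subseteq W$ and $|Y|=k+2$. Skip the rule if all these families are empty.
Let $U_v$ consist of $T\cap X$ and the tails of the edges of $H$ that enter $T$. For each $y\in U_v$, compute
a $k$-FTRS of $H$ with source $y$ and mark its edges that enter $v$.

\item[Rule 3.] If $|X|\ge2k+3$, then for each edge $e=(u,v)$ go through all choices of
\begin{itemize}
\item a set $Y\subseteq W$ of size $k+2$,
\item a set $S\in\Imp(H,\{u\},Y\cup\{v\},k+1)$,
\item a subset $Z$ of the heads of the edges in $\delta(S)$,
\item a set $R'\in\Imp(H\setminus\delta(S),\,S\cup Z\cup\{v\},\,Y,\,k+1)$.
\end{itemize}
Let $R$ be the set of vertices reachable from $v$ in $H(R')$. Mark $e$ if $(S,R)$ is a certificate for $e$.
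\end{description}

The rules take $2^{O(k)}\poly(n)$ time. Rule~1 marks at most $2^k$ edges entering $v$. By (H2) we have
$|U_v|\le2k+2$, so Rule~2 marks at most $(2k+2)2^k$ of them. Rule~3 is analyzed in
Subsection~\ref{SS-count}.

\subsection{Proof of correctness of the rules}

\begin{lemma}\label{L-marked}
Every critical edge of $H$ is marked at some node.
\end{lemma}
\begin{proof}
Let $e=(u,v)$ be critical, with failure set $F$, and put $H'=H\setminus(F\cup\{e\})$. Let $K$ and $L$ be the
SCCs of $u$ and of $v$ in $H'$. They are distinct and lie in one SCC of $H$. Let $D$ be the lowest node that
contains $K\cup L$. For a vertex $w$, write $\mathrm{Out}(w)$ for the set of vertices reachable from $w$ in
$H'$, and $\mathrm{In}(w)$ for the set of vertices that reach $w$ in $H'$.

\medskip\noindent\emph{Case 1: neither $K$ nor $L$ meets $X$.}
Each of $K$ and $L$ lies in a child of $D$, and by the choice of $D$ these children differ. So
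$L\subseteq D_v$ and $e\in E_v$. Obtain $F'$ from $F$ by replacing each edge of $F\cap E_v$ with its copy. In
$H_v\setminus F'$, the vertex $v$ reaches $v'$ through the copy of $e$. Suppose that it also reaches $v'$
through the copy of another edge $(w,v)$. Then $(w,v)$ is an edge of $H'$. A simple path from $v$ to $w$ in
$H_v\setminus F'$ uses no edge entering $v$, so it is a path of $H'$ too. Hence $w\in L\subseteq D_v$, which is
a contradiction. The copy of $e$ is therefore $(v,k)$-essential, and Rule~1 marks $e$.

\medskip
From now on $K$ or $L$ meets $X$. Reversing the graph keeps $e$ critical and exchanges the roles of $(u,K)$ and
$(v,L)$. We claim that, possibly after reversal, $K$ meets $X$ and one of the following holds:
\begin{enumerate}[(a)]
\item $|X|\le2k+2$, or $\mathrm{In}(v)$ misses at least $k+2$ vertices of $W$;
\item $|X|\ge2k+3$, and $\mathrm{Out}(v)$ misses at least $k+2$ vertices of $W$.
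\end{enumerate}
This is clear if $|X|\le2k+2$, so let $|W|=2k+3$. If only one of $K,L$ meets $X$, we may take it to be $K$. Then
$\mathrm{In}(v)\cap\mathrm{Out}(v)=L$ is disjoint from $W$, so one of these two sets contains at most $k+1$
vertices of $W$. If both $K$ and $L$ meet $X$, we use that $\mathrm{In}(v)$ and $\mathrm{Out}(u)$ are disjoint.
One of them contains at most $k+1$ vertices of $W$. This is (a), either for $H$ or for $H^R$.

\medskip\noindent\emph{Case 2: $K$ meets $X$ and (a) holds.}
Rule~2 finds a set $T$: either $T=V$, or $\mathrm{In}(v)$ is feasible for one of its families. We show that $K$
contains a vertex $y\in U_v$. If $K\subseteq T$, take $y\in K\cap X$. If $K\cap T=\emptyset$, then $e$ enters $T$,
and we take $y=u$. Otherwise $K$, being strongly connected, contains an edge that enters $T$, and we take its
tail. Now $y$ and $u$ are strongly connected in $H'$, so $y$ reaches $v$ in $H\setminus F$ but not in $H'$. Thus
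$e$ is $(y,k)$-essential, and Rule~2 marks it.

\medskip\noindent\emph{Case 3: $K$ meets $X$ and (b) holds.}
Put $S_0=\mathrm{Out}(u)$ and $R_0=\mathrm{Out}(v)$, and choose a set $Y\subseteq W\setminus R_0$ of size $k+2$. We
have $K\subseteq S_0\subseteq R_0$, $v\notin S_0$, and $\delta(S_0)\cup\delta(R_0)\subseteq F\cup\{e\}$. By
Theorem~\ref{T-imp}, there is $S\in\Imp(H,\{u\},Y\cup\{v\},k+1)$ with $S\supseteq S_0$ and
$|\delta(S)|\le|\delta(S_0)|$.

Let $R_1=R_0\cup S$ and $H''=H\setminus\delta(S)$, and let $Z$ be the set of heads of edges of $\delta(S)$ that lie
in $R_1$. The set $R_1$ is disjoint from $Y$. It is rooted at $S\cup Z\cup\{v\}$ in $H''$: a vertex of $R_0$ has a path
from $v$ in $H(R_0)$, and we keep the part of this path after its last edge in $\delta(S)$, if there is one. An edge of
$\delta_{H''}(R_1)$ has its tail in $R_0\setminus S$ and its head outside $R_0$, so it belongs to
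$\delta(R_0)\setminus\delta(S_0)$. Hence $|\delta_{H''}(R_1)|\le k+1-|\delta(S_0)|$. By Theorem~\ref{T-imp} again,
Rule~3 considers a set $R'\supseteq R_1$ with
$$|\delta_{H''}(R')|\le k+1-|\delta(S_0)|.$$

Let $R$ be the set reachable from $v$ in $H(R')$. It contains $R_0$, and in particular $u$. It then contains $S$, since
$S\subseteq R'$ is rooted at $u$. Also $\delta(R)\subseteq\delta(R')\subseteq\delta(S)\cup\delta_{H''}(R')$, which gives
$|\delta(S)\cup\delta(R)|\le k+1$. This proves (i) of Definition~\ref{D-cert}. Condition (ii) holds because
$K\subseteq S$. Finally, $R$ is rooted at $v$, misses $Y$, and has at most $k+1$ leaving edges, so (H2) gives (iii).
Thus Rule~3 marks $e$.
\end{proof}

\subsection{The number of edges with a certificate}\label{SS-count}

Fix the node $D$ and the vertex $v$. Let $I$ be the set of edges entering $v$ that have a certificate, and let
$Q=(k+1)2^k$. For each $e=(u_e,v)\in I$ fix a certificate $(S_e,R_e)$. We use the following notation.

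\begin{itemize}
\item $K_e$:~ The SCC of $u_e$ in $H(S_e)$.
\item $F_e$:~ The set $\delta(S_e)\cup\delta(R_e)$. It contains $e$ and has at most $k+1$ edges.
\item $b_e(A)$:~ The number of edges of $F_e$ whose tail lies in the vertex set $A$.
\item $R(\Sigma)$:~ The union of the sets $R_e$ over $e\in\Sigma$, for $\Sigma\subseteq I$.
\item We say that $e$ \emph{touches} $f$ if $R_e\cap K_f\ne\emptyset$.
\end{itemize}

The first lemma says that failures spent inside a set $A$ are not available for selecting an edge outside it.

\begin{lemma}\label{L-touch}
Let $A\subseteq V$ and $0\le b\le k$. Let $J\subseteq I$ be such that $K_f\cap A=\emptyset$ and $b_f(A)\ge b$ for all
$f\in J$. Then every $e\in I$ touches at most $2Q/2^b$ members of $J$.
\end{lemma}
\begin{proof}
Let $U$ consist of $R_e\cap X$ and the tails of the edges in $\delta(R_e)$, so that $|U|\le2k+2$. Suppose that $e$ touches
$f$. If $K_f\subseteq R_e$, then $K_f$ contains a vertex of $R_e\cap X$, by (ii). Otherwise $K_f$ contains an edge that
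leaves $R_e$, since it is strongly connected. In both cases $K_f$ meets $U$.

It suffices to show that a vertex $z$ lies in $K_f$ for at most $2^{k-b}$ edges $f\in J$. Let $H_A$ be $H$ without the edges
whose tail is in $A$. For such an $f$, the graph $H_A$ contains $f$ and all edges of $H(K_f)$. Let $F'$ be the set of edges of
$\delta(S_f)\setminus\{f\}$ that remain in $H_A$. Then $|F'|\le k-b$. In $H_A\setminus F'$, the vertex $z$ reaches $u_f$ within
$K_f$, and then reaches $v$ through $f$. If $f$ is deleted too, no edge leaves $S_f$, so $z$ does not reach $v$. Hence $f$ is
$(z,k-b)$-essential in $H_A$, and there are at most $2^{k-b}$ such edges entering $v$.
\end{proof}

The second lemma goes in the opposite direction. In a large family, most members either touch another member or spend many
failures inside the sets of the others.

\begin{lemma}\label{L-spend}
Let $\Sigma\subseteq I$ and $b\ge0$. At most $2^b$ members $e$ of $\Sigma$ both touch no other member of $\Sigma$ and satisfy
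$b_e(R(\Sigma\setminus\{e\}))\le b$.
\end{lemma}
\begin{proof}
For each such $e$ choose a path $P_e$ from $v$ to $u_e$ in $H(R_e)$, and let $\Gamma$ be the union of these paths. Let $F'_e$ be
the set of edges of $\delta(R_e)$ that lie in $\Gamma$. Each of them lies on a path $P_f$ with $f\ne e$, and so has its tail in
$R_f$. Hence $|F'_e|\le b$. In $\Gamma\setminus F'_e$, the vertex $v$ reaches $u_e$ and reaches nothing outside $R_e$. In
particular it reaches no $u_f$ with $f\ne e$, because $u_f\in K_f$ and $e$ does not touch $f$. Now apply Lemma~\ref{L-anti}.
\end{proof}

We use it to find a few sets $R_e$ inside which many edges spend more than $b$ failures.

\begin{lemma}\label{L-sample}
Let $0\le b\le k$ and $B\subseteq I$, with $|B|\ge128Q$. Suppose that every member of $B$ touches at most $2Q/2^b$ members of $B$.
Then there is $\Sigma\subseteq B$ with $|\Sigma|\le24\cdot2^b$ such that $b_e(R(\Sigma))\le b$ for at most half of the edges
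$e\in B$.
\end{lemma}
\begin{proof}
Put each member of $B$ into $\Sigma$ independently with probability $p=8\cdot2^b/|B|$. For $e\in B$, let ${\cal E}_e$ be the event
that $e$ touches no member of $\Sigma\setminus\{e\}$ and that $b_e(R(\Sigma\setminus\{e\}))\le b$. This event is independent of the
event $e\in\Sigma$. Taking expectations in Lemma~\ref{L-spend} therefore gives
$$p\sum_{e\in B}\Pr[{\cal E}_e]\le2^b,\qquad\text{that is,}\qquad\sum_{e\in B}\Pr[{\cal E}_e]\le|B|/8.$$
If $b_e(R(\Sigma))\le b$, then either ${\cal E}_e$ occurs or $e$ touches a member of $\Sigma\setminus\{e\}$. The latter has probability
at most $p\cdot2Q/2^b=16Q/|B|\le1/8$. So the expected number of $e\in B$ with $b_e(R(\Sigma))\le b$ is at most $|B|/4$. By Markov's
inequality, this number exceeds $|B|/2$ with probability at most $1/2$, and $|\Sigma|$ exceeds $24\cdot2^b$ with probability at most
$1/3$. Some outcome avoids both events.
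\end{proof}

\begin{lemma}\label{L-count}
$|I|=O(\varphi(k))$.
\end{lemma}
\begin{proof}
Put $x=|I|/Q$. We may assume that $x\ge128$. Starting from $A=\emptyset$ and $J=I$, we enlarge $A$ and discard edges from $J$ in stages
$b=0,1,\dots,k$. This process is used only in the analysis. Throughout stage $b$ we maintain that
\begin{equation}\label{E-inv}
K_f\cap A=\emptyset\quad\text{and}\quad b_f(A)\ge b\qquad\text{for all } f\in J.
\end{equation}
Let $B$ denote the current set of edges $f\in J$ with $b_f(A)=b$. As long as $|B|\ge128Q$, we do the following. By Lemma~\ref{L-touch}, the
set $B$ satisfies the hypothesis of Lemma~\ref{L-sample}, which gives a set $\Sigma$. We discard all members of $J$ touched by members of
$\Sigma$, and then add $R(\Sigma)$ to $A$.

This step preserves (\ref{E-inv}). By Lemma~\ref{L-touch} it discards at most $24\cdot2^b\cdot2Q/2^b=48Q$ edges. Since $b_f(A)$ never
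decreases, the step at least halves $|B|$, so it is performed at most $\log x$ times in the stage. Once $|B|<128Q$ we discard $B$. Then
(\ref{E-inv}) holds for $b+1$, and the stage ends.

After stage $k$, an edge $f\in J$ would have $b_f(A)\ge k+1$. This is impossible, because $|F_f|\le k+1$ and the edge $f\in F_f$ has its tail
in $K_f$, outside $A$. So all of $I$ has been discarded, and
$$x\le(k+1)(48\log x+128).$$
It follows that $x=O(k\log(2k))$, and $|I|=xQ=O(\varphi(k))$.
\end{proof}

The same bound holds in $H^R$. Together with Lemma~\ref{L-marked} and the counts for Rules~1 and~2, this proves the result of the section.

\begin{theorem}\label{T-node}
Given $H$ and a hierarchy of $H$, one can mark $O(\varphi(k)|D|)$ edges of $H(D)$ at every node $D$, in $2^{O(k)}\poly(n)$ time, so that every
critical edge of $H$ is marked at some node.
\end{theorem}

\section{Main Algorithm}\label{S-main}

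If $k>\log n$, then $m\le n^2\le2^kn$. In this case we store $G$ itself and answer queries with a static linear time algorithm. So assume that
$k\le\log n$, which makes $2^{O(k)}$ polynomial in $n$.

We preprocess $G$ as follows. Start with $H=G$. Compute a hierarchy of $H$ by Lemma~\ref{L-hier}, and mark edges by Theorem~\ref{T-node}. If some
edge of $H$ is marked nowhere, delete one such edge and repeat, with a new hierarchy and new marks. A deleted edge is not critical, so by
Lemma~\ref{L-delete} the graph $H$ is always a $k$-preserver of $G$. There are at most $m+1$ rounds, and the total time is polynomial.

At the end, every edge of $H$ is marked in the final hierarchy. We store it at one node where it is marked, and write $E_D$ for the set of edges
stored at $D$. We also store the forest, the lists $X_D$, and for each vertex a pointer to the node whose separator contains it. Nodes of equal
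depth are disjoint and there are at most $\log n+1$ depths, so
$$|E(H)|=\sum_D|E_D|=O(\varphi(k)\,n\log n).$$
This proves Theorem~\ref{T-preserver}(a) and the size bound of Theorem~\ref{T-main}.

Now let $F$ be a set of at most $k$ failed edges. Call a node \emph{hit} if it contains both endpoints of some edge of $F$. Every ancestor of a hit
node is hit. Call a node a \emph{piece} if it is not hit, and it is a root or its parent is hit. The pieces are disjoint, and every node that is not
hit is contained in a piece. Algorithm~\ref{A-query} answers the query.

\begin{algorithm}[ht]
$G_F\gets(V,\emptyset)$\;
\ForEach{hit node $D$}{add the edges of $E_D\setminus F$ to $G_F$\;}
\ForEach{piece $D$ with $|D|\ge2$}{add to $G_F$ a directed cycle through the vertices of $D$\;}
Return the SCCs of $G_F$, computed by a static linear time algorithm\;
\caption{Report-SCCs($F$)}
\label{A-query}
\end{algorithm}

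\begin{lemma}\label{L-query}
The graphs $G_F$ and $G\setminus F$ have the same SCCs.
\end{lemma}
\begin{proof}
Since $H$ is a $k$-preserver, it is enough to show that $G_F$ and $H\setminus F$ have the same reachability relation. For a piece $D$, the graph $H(D)$ is
strongly connected and contains no edge of $F$. So every edge of $G_F$ can be replaced by a path of $H\setminus F$. Conversely, take an edge of
$H\setminus F$. If it is stored at a hit node, it is an edge of $G_F$. Otherwise both its endpoints lie in one piece, and the cycle of that piece
connects them in $G_F$.
\end{proof}

\subsection{Analysis of time complexity of Algorithm~\ref{A-query}}

We find the hit nodes in $O(k\log n)$ time by walking up the forest from the endpoints of the failed edges. One traversal of the forest lists the
vertices of all pieces in $O(n)$ time. To test the scanned edges for membership in $F$, we attach to each vertex the list of its failed outgoing edges.
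A vertex has fewer than $n$ outgoing edges, so these tests add $O(kn)$ time to the scan.

At depth $d$ there are at most $k$ hit nodes. They are disjoint, and each has at most $n/2^d$ vertices. Therefore
$$\sum_{D\text{ hit}}|D|\le\sum_{d\ge0}\min\{n,\,kn/2^d\}\le(\lceil\log k\rceil+2)\,n.$$
Since $|E_D|=O(\varphi(k)|D|)$, the graph $G_F$ has $O(\varphi(k)\log(2k)\,n)$ edges. It is built, and its SCCs are found, within the same time. With
Lemma~\ref{L-query}, this completes the proof of Theorem~\ref{T-main}.

\section{A lower bound for preservers and data structures}\label{S-lower}

Let $k\ge2$ and $h\ge1$, and put $M=2^{k-2}$ and $r=2M$. We build a graph from $r^h$ \emph{cells}, arranged from left to right. A cell consists of $M$
vertices called \emph{senders} and a complete binary tree with $M$ leaves, whose edges point towards its root. When $M=1$ the tree is a single vertex. The
senders and the roots form the \emph{spine}. They are ordered cell by cell, with the root last in its cell. Each spine vertex except the first has an edge to
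its left neighbor.

We add \emph{forward edges} at levels $j=1,\dots,h$. At level $j$, split the cells into blocks of $r^j$ consecutive cells, and split each block into $r$
sub-blocks of $r^{j-1}$ consecutive cells. Each sub-block in the left half of a block has $Mr^{j-1}$ senders, and the right half of the block has $Mr^{j-1}$
cells. For every such sub-block and every $i$, give its $i$-th sender an edge to each leaf of the $i$-th cell of the right half, counting from the left.

The graph has at most $3Mr^h$ vertices and exactly $hM^2r^h/2$ forward edges. For $k=2$ it is essentially the graph of Lee and Fan~\cite{LF}.

\begin{lemma}\label{L-lower}
For every forward edge $e=(u,\ell)$ there is a set $F$ of at most $k$ spine and tree edges with the following property. After deleting $F$ and any set of
forward edges, $u$ and $\ell$ are strongly connected if and only if $e$ was not deleted.
\end{lemma}
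\begin{proof}
Let $e$ have level $j$, let $C$ be the cell of $\ell$, and let $P$ be the tree path from $\ell$ to the root of $C$. Let $F$ consist of the spine edge leaving $u$
and the spine edge entering the root of $C$, when they exist, and the $k-2$ tree edges that enter $P$ from outside $P$. The path from $\ell$ along $P$ and then
along the spine to $u$ avoids $F$. This proves the ``if'' part.

For the converse, let $S$ consist of
\begin{enumerate}[(1)]
\item $u$, the spine vertices to the right of $u$ in its level-$j$ sub-block, and the trees rooted at these vertices;
\item all cells to the right of $C$;
\item the vertices of the tree of $C$ that are not on $P$.
\end{enumerate}
Then $u\in S$ and $\ell\notin S$, so it suffices to show that $\delta(S)\subseteq F\cup\{e\}$. The spine and tree edges that leave $S$ are exactly those in $F$.
Forward edges from (2) stay in (2). Consider a forward edge from a sender in (1). If its level is below $j$, it goes to the right within the sub-block and ends in
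(1). If its level is above $j$, it goes beyond the level-$j$ block and ends in (2). If its level is $j$ and its tail is not $u$, it ends to the right of $C$, in (2).
Finally, the level-$j$ edges of $u$ other than $e$ end in (3).
\end{proof}

Given $n\ge4^k$, let $h$ be the largest integer with $3Mr^h\le n$. Then $h\ge1$ and
$$2h\ge h+1>\frac{\log(n/3M)}{k-1}\ge\frac{\log n}{2k}.$$
Take $\lfloor n/(3Mr^h)\rfloor\ge n/(6Mr^h)$ disjoint copies of the graph, and add isolated vertices to reach $n$. The number of forward edges is at least
$hMn/12=\Omega(2^kn\log n/k)$. By Lemma~\ref{L-lower}, every $k$-preserver contains all of them. The lemma also shows that if we keep an arbitrary subset of the
forward edges, then this subset can be recovered from SCC queries. So a data structure needs, in the worst case, as many bits as there are forward edges, up to an
additive constant. This proves Theorem~\ref{T-preserver}(b).

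\begin{thebibliography}{99}

\bibitem{ASW} A.~Anand, T.~Saranurak and B.~Wang.
Strong connectivity oracle for multiple failures via rooted flow-augmentation. arXiv:2611.10191, 2026.

\bibitem{FTRS} S.~Baswana, K.~Choudhary and L.~Roditty.
Fault-tolerant subgraph for single-source reachability: general and optimal.
\emph{SIAM J. Comput.} 47(1), 2018. Preliminary version in STOC 2016.

\bibitem{BCR} S.~Baswana, K.~Choudhary and L.~Roditty.
An efficient strongly connected components algorithm in the fault tolerant model.
\emph{Algorithmica} 81(3):967--985, 2019. arXiv:1610.04010.

\bibitem{BS} J.~van den Brand and T.~Saranurak.
Sensitive distance and reachability oracles for large batch updates. In FOCS 2019.

\bibitem{CC} D.~Chakraborty and K.~Choudhary.
New extremal bounds for reachability and strong-connectivity preservers under failures.
In ICALP 2020. arXiv:2004.12890.

\bibitem{DFVS} J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan and I.~Razgon.
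A fixed-parameter algorithm for the directed feedback vertex set problem. \emph{J. ACM} 55(5), 2008.

\bibitem{Book} M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{GIP} L.~Georgiadis, G.~F.~Italiano and N.~Parotsidis.
Strong connectivity in directed graphs under failures, with applications. In SODA 2017. arXiv:1511.02913.

\bibitem{GKT} L.~Georgiadis, E.~Kosinas and D.~Tsokaktsis.
2-fault-tolerant strong connectivity oracles. arXiv:2311.00854, 2023.

\bibitem{HSW} G.~Hoppenworth, T.~Saranurak and B.~Wang.
Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.

\bibitem{Lacki} J.~{\L}\k{a}cki.
Improved deterministic algorithms for decremental transitive closure and strongly connected components. In SODA 2011.

\bibitem{LF} W.~Lee and C.~Fan.
Optimal-size strong connectivity preservers under two edge failures in subcubic time. arXiv:2611.16313, 2026.

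\bibitem{LPS} Y.~Long, S.~Pettie and T.~Saranurak.
Connectivity labeling schemes for edge and vertex faults via expander hierarchies. arXiv:2410.18885, 2024.

\end{thebibliography}

\end{document}
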